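\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{notation}{Notation}
\newtheorem{remark}[lemma]{Remark}

\title{Collisions and Escape to Infinity in the Langevin $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite-time singularities of $N$ point masses whose velocities are forced by independent white noises, with or without friction. For every $N$ and every collision-free initial condition, collisions have probability zero for power-law potentials less singular than $r^{-2}$. For Newtonian gravity in $\R^3$ and every $N$, we exclude all singularities produced by encounters of at most three bodies, which is the mechanism in the examples of Xia and Gerver. In particular, systems of at most four bodies are globally well posed. For $N\ge5$, singularities with infinitely many near-collisions of four bodies are not excluded.
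\end{abstract}

\maketitle

\noindent\textbf{Keywords:} $N$-body problem; Langevin dynamics; non-collision singularities; regularization by noise.

\section{Introduction}

\subsection{Motivation}

Before a particle model is simulated or passed to a mean-field limit, one needs to know that its trajectories exist. For point masses in a heat bath, the standard model is
\begin{equation}\label{eq:model}
m_i\,d\dot q_i=\bigl(-\nabla_{q_i}V(q)-\gamma m_i\dot q_i\bigr)dt+\eps\sqrt{m_i}\,dW^i_t,
\qquad
V(q):=-\sum_{i<j}\frac{g_{ij}}{|q_i-q_j|^\alpha}.
\end{equation}
Here $q_1,\dots,q_N\in\R^d$, $m_i>0$, $\gamma\ge0$, $\eps>0$, and the $W^i$ are independent Brownian motions. Newtonian gravity corresponds to $d=3$, $\alpha=1$ and $g_{ij}=Gm_im_j$.

Without noise and friction, von Zeipel \cite{Zeipel,McGehee} showed that a singularity is either a collision or an escape to infinity in finite time. Escapes exist: they were constructed by Gerver \cite{Gerver} for many bodies, by Xia \cite{Xia} for five, and by Xue \cite{Xue} for four. Saari \cite{Saari71,Saari73} proved that the initial conditions leading to a collision have measure zero; see \cite{FK,DQ} for more general potentials. Whether the same holds for escapes is the first problem on Simon's list \cite{Simon}. Saari \cite{Saari77} answered it for $N=4$. Recently, Quaschner \cite{Quaschner} treated systems which split into escaping subsystems of four bodies with distinct asymptotic directions, and he describes the general question as open.

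With noise, one expects a statement for \emph{every} initial condition. Such results hold for point vortices \cite{FGP} and for one-dimensional point charges \cite{DFV}, under suitable noises. Skorokhod \cite{Skorokhod} investigated conditions under which inertial particles forced by white noise cannot hit each other. For repulsive forces, the energy is a Lyapunov function \cite{HM,LM}. For attractive forces it is not, since a binary can release an arbitrary amount of energy. The theory of kinetic equations with singular drift \cite{RZ,JKY} does not apply either. Under the kinetic scaling, a force of size $r^{-\beta}$ is critical at $\beta=1/3$, whereas gravity has $\beta=2$. The deterministic proofs do not transfer directly: along an escape, the martingale part of the energy has infinite quadratic variation. To our knowledge, global existence for \eqref{eq:model} with Newtonian attraction was not known even for three bodies.

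We settle the collision problem for all $N$, and the global existence problem for $N\le4$. For arbitrary $N$, we exclude every escape in which no four bodies come arbitrarily close together. We know of no deterministic counterpart of this last result for $N\ge5$. We do not obtain global existence for $N\ge5$. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\caption{Singularities for Newtonian gravity in $\R^3$.}\label{tab}
\small
\begin{tabular}{|p{0.30\linewidth}|p{0.30\linewidth}|p{0.31\linewidth}|}
\hline
\textbf{Singularity}&\textbf{Without noise}&\textbf{With noise}\\\hline
Collisions, any $N$&Null set of initial conditions \cite{Saari71,Saari73}&Excluded for every initial condition, Theorem~\ref{thm1}\\\hline
Any singularity, $N\le4$&Null set of initial conditions \cite{Saari77}&Excluded for every initial condition, Theorem~\ref{thm2}(A)\\\hline
Escape with no near-collision of four bodies, $N\ge5$&Examples \cite{Gerver,Xia}&Excluded for every initial condition, Theorem~\ref{thm2}(B)\\\hline
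General escape, $N\ge5$&Simon's problem \cite{Simon}&Not settled here\\\hline
\end{tabular}
\end{table}

\section{Framework and main results}

\subsection{The Langevin $N$-body system}

Throughout, $d\ge2$, $0<\alpha<2$, and the couplings $g_{ij}$ are real numbers. The center of mass solves an autonomous linear equation, so we remove it. We equip
\[
E:=\Bigl\{x\in(\R^d)^N:\ \sum_im_ix_i=0\Bigr\}
\]
with the inner product $\langle x,y\rangle:=\sum_im_i\,x_i\cdot y_i$, and set $n:=\dim E=d(N-1)$. Then \eqref{eq:model} becomes
\begin{equation}\label{L}\tag{L}
dx_t=v_t\,dt,\qquad dv_t=\bigl(-\nabla V(x_t)-\gamma v_t\bigr)dt+\eps\,dW_t,
\end{equation}
where $W$ is a standard Brownian motion in $E$. Let $\mathcal O\subset E$ be the set of configurations with pairwise distinct positions. For $z\in\mathcal O\times E$, equation \eqref{L} has a unique maximal solution $Z=(x,v)$ in $\mathcal O\times E$. We denote its law by $\PP_z$ and its lifetime by $\zeta$.

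\begin{notation}
For a set $I$ of at least two bodies, $x^I,v^I,W^I$ denote the orthogonal projections on $E_I:=\{x\in E:x_i=0\text{ for }i\notin I\}$. Thus $x^I$ gives the positions relative to the center of mass of $I$. We write $V_I$ for the sum of the pair potentials within $I$, and set
\[
\rho_I:=|x^I|,\qquad H_I:=\tfrac12|v^I|^2+V_I,\qquad D_I:=\langle x^I,v^I\rangle,\qquad A^I_t:=\int_0^t|v_s^I|^2\,ds.
\]
We omit $I$ when it contains all the bodies. The size $\rho_I$ is comparable to the diameter of $I$. The process $Z^I=(x^I,v^I)$ solves \eqref{L} for the bodies of $I$, with an additional force $f^I$ exerted by the other bodies. The constants $c,C>0$ may change from line to line.
\end{notation}

\subsection{Collisions}

\begin{theorem}\label{thm1}
For every $N\ge2$ and every $z\in\mathcal O\times E$, we have
\[
\lim_{t\uparrow\zeta}|x_t|=\infty\qquad\PP_z\text{-a.s. on }\{\zeta<\infty\}.
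\]
In particular, collision singularities have probability zero.
\end{theorem}

The condition $\alpha<2$ cannot be removed; see Remark~\ref{rk:sharp} below.

\subsection{Non-collision singularities}

\begin{assumption}\label{grav}
\textbf{Newtonian gravity.} We have $d=3$, $\alpha=1$, and $g_{ij}=Gm_im_j$ with $G>0$.
\end{assumption}

We first describe the mechanism informally. A body which approaches a binary from unit distance at speed $u$ flies for a time of order $1/u$. During this flight, the noise displaces it by about $u^{-3/2}$. To extract an energy of order $u^2$, it must pass within distance $u^{-2}$ of the binary. This has probability of order $(u^{-2}/u^{-3/2})^2=1/u$, which is the duration of the flight. Such events therefore occur at a bounded rate, however fast the bodies move. More distant passages add a logarithmic factor. In effect, the binding energy $L$ obeys $L'\lesssim L\log L$, which does not explode.

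\begin{theorem}\label{thm2}
Suppose that Assumption~\ref{grav} holds, and let $z\in\mathcal O\times E$.
\begin{itemize}
\item[(A)] If $N\le4$, then $\PP_z(\zeta=\infty)=1$.
\item[(B)] If $N\ge5$, then
\[
\liminf_{t\uparrow\zeta}\ \min_{|I|=4}\rho_I(t)=0\qquad\PP_z\text{-a.s. on }\{\zeta<\infty\}.
\]
\end{itemize}
\end{theorem}

In Xia's solution, two binaries recede from each other and a fifth body oscillates between them. Any four bodies include a member of each binary. Hence (B) excludes every singularity of this form, with no symmetry assumption.

\begin{corollary}
Suppose that Assumption~\ref{grav} holds.
\begin{itemize}
\item[(i)] Join $i$ and $j$ by an edge if $\liminf_{t\uparrow\zeta}|x_i(t)-x_j(t)|=0$. Almost surely on $\{\zeta<\infty\}$, this graph has a component with at least five bodies.
\item[(ii)] If $N\le4$, the law of $Z$ on each bounded time interval is equivalent to the Gaussian law of the system without interactions.
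\end{itemize}
\end{corollary}

Indeed, the components in (i) are the final clusters of \cite{Quaschner}. If all have at most four bodies, their internal motions are nonsingular by Theorem~\ref{thm2}(A) and Lemma~\ref{lem:girsanov} below. Their centers of mass feel bounded forces, so $\zeta$ is not a singular time. For (ii), Girsanov's theorem gives equivalence up to the exit time from any compact subset of $\mathcal O\times E$. These times tend to infinity under both laws, by Theorem~\ref{thm2}(A) and by Theorem~\ref{thm1} with $g_{ij}=0$.

\section{Change of measure and preliminary results}

The first lemma is the classical change of measure for exploding diffusions \cite[Section~3.7]{McKean}.

\begin{lemma}\label{lem:girsanov}
Consider a property of the path $(Z_t)_{t<\zeta}$ which holds $\PP_z$-a.s. on $\{\zeta<\infty\}$ for every $z$. It remains true almost surely on $\{\zeta<\infty\}$ when a bounded progressively measurable force $f$ is added to \eqref{L}.
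\end{lemma}

\begin{proof}
The maximal solution is a measurable function of its initial point and of the path $W+\eps^{-1}\int_0^\cdot f_s\,ds$. For each $T$, this path is a Brownian motion on $[0,T]$ under an equivalent probability measure.
\end{proof}

We call $I$ \emph{isolated} if its distance to the other bodies is bounded below on $[0,\zeta)$. The lemma applies to $Z^I$ on this event. To see this, set $f^I$ to zero after $\zeta$ or after that distance reaches $1/k$, and take a union over $k$.

For a partition $\mathcal P$ of the bodies, let $E^{\mathcal P}\subset E$ be the subspace of configurations which are constant on each block. Let $\Pi$ be the orthogonal projection on it. The vector $\Pi\nabla V$ contains only forces between different blocks. Suppose that $\zeta<\infty$ and that different blocks stay at distance at least $\delta$ on $[s,t]\subset[0,\zeta)$. Variation of constants then gives
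\begin{equation}\label{eq:bary}
\Pi v_t=e^{-\gamma(t-s)}\Pi v_s+O(1).
\end{equation}
The bound depends on $\delta$, $\zeta$ and the Brownian path, but not on $s,t$.

\begin{lemma}\label{lem:liouville}
For every $t>0$, the following statements hold.
\begin{itemize}
\item[(i)] For every Borel set $B$, we have $\int\PP_z(t<\zeta,\ Z_t\in B)\,dz\le e^{n\gamma t}|B|$.
\item[(ii)] For every $z$, the law of $Z_t$ on $\{t<\zeta\}$ is absolutely continuous.
\end{itemize}
\end{lemma}

\begin{proof}
For a fixed Brownian path, $(x,v-\eps W)$ solves an ordinary differential equation with divergence $-n\gamma$. Hence $z\mapsto Z_t$ is injective on its domain, with Jacobian $e^{-n\gamma t}$. This gives (i). Up to the exit time from a compact set, the law of $Z$ is equivalent to that of the system with $V=0$. The latter has a nondegenerate Gaussian law at time $t$, which gives (ii).
\end{proof}

Since $\langle x,\nabla V\rangle=-\alpha V$, It\^o's formula gives
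\begin{align}
dH&=\bigl(-\gamma|v|^2+\tfrac n2\eps^2\bigr)dt+\eps\langle v,dW\rangle,\label{eq:H}\\
dD&=\bigl((1-\tfrac\alpha2)|v|^2+\alpha H-\gamma D\bigr)dt+\eps\langle x,dW\rangle.\label{eq:D}
\end{align}
The next lemma replaces conservation of energy. A related bound for bounded deterministic forces is proved in \cite{DQ}.

\begin{lemma}\label{lem:virial}
Almost surely on $\{\zeta<\infty\}$, the following statements hold as $t\uparrow\zeta$.
\begin{itemize}
\item[(i)] If $A_\zeta<\infty$, then $x_t$ and $H_t$ converge.
\item[(ii)] If $A_\zeta=\infty$, then $|x_t|^2=o(A_t)$, $H_t=O(A_t)$, and $D_t\sim(1-\frac\alpha2)A_t$. In particular, $|x_t|$ is eventually increasing.
\end{itemize}
\end{lemma}

\begin{proof}
A continuous local martingale $M$ on $[0,\zeta)$ converges where $\langle M\rangle_\zeta<\infty$, and is $o(\langle M\rangle_t)$ elsewhere. Together with \eqref{eq:H} and the Cauchy--Schwarz inequality, this gives (i) and the bound $H_t=O(A_t)$ in (ii).

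Suppose that $A_\zeta=\infty$. For $s<t<\zeta$, we have
\[
|x_t|\le|x_s|+\sqrt{(\zeta-s)A_t},\qquad\int_0^tA_r\,dr\le\zeta A_s+(\zeta-s)A_t.
\]
Letting $t\uparrow\zeta$ and then $s\uparrow\zeta$ gives $|x_t|^2=o(A_t)$ and $\int_0^t|H_r|\,dr=o(A_t)$. Moreover, $2\int_0^tD_r\,dr=|x_t|^2-|x_0|^2$, and the martingale in \eqref{eq:D} has quadratic variation $o(A_t)$. Integrating \eqref{eq:D} proves (ii).
\end{proof}

\section{Absence of collisions: Proof of Theorem~\ref{thm1}}

Step~1 below follows Saari's idea of using phase-space volume, with an occupation time in place of collision asymptotics. Step~2 adapts von Zeipel's argument in the form given by McGehee \cite{McGehee}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
\textbf{Step 1: Total collisions.} Let $\Gamma:=\{\zeta<\infty,\ x_t\to0\}$. By Lemma~\ref{lem:virial}, on $\Gamma$ we have $A_\zeta<\infty$ and $H$ is bounded. For $M,a,\theta>0$, we set
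\[
\Gamma_M:=\Gamma\cap\Bigl\{\zeta\le M,\ \sup_{t<\zeta}|H_t|\le M\Bigr\},\qquad
\Gamma_{M,a,\theta}:=\Gamma_M\cap\{\theta<\zeta,\ A_\zeta-A_{\zeta-\theta}\le a\}.
\]
On the last event, $|x_t|\le\sqrt{a\theta}$ on $[\zeta-\theta,\zeta)$. Also, $|v_t|^2\le2a/\theta$ on at least half of this interval. Thus $Z$ spends a time at least $\theta/2$ in
\[
B:=\bigl\{(x,v):\ |x|\le\sqrt{a\theta},\ |v|^2\le2a/\theta,\ |H|\le M\bigr\}.
\]
For fixed $x$, the quantity $|v|^2/2$ lies in an interval of length $2M$. Since $n\ge2$, polar coordinates give
\[
|B|\le CM(a\theta)^{n/2}(a/\theta)^{(n-2)/2}=CMa^{n-1}\theta.
\]
Integrating Lemma~\ref{lem:liouville}(i) over $t\in[0,M]$, we obtain $\int\PP_z(\Gamma_{M,a,\theta})\,dz\le C_Ma^{n-1}$. As $\theta\downarrow0$, these events increase to $\Gamma_M$. Letting $a\downarrow0$ and then $M\uparrow\infty$ shows that $\PP_z(\Gamma)=0$ for almost every $z$. For every $z$, the Markov property and Lemma~\ref{lem:liouville}(ii) now give
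\[
\PP_z(\Gamma)=\lim_{t\downarrow0}\E_z\bigl[\mathbf1_{\{t<\zeta\}}\PP_{Z_t}(\Gamma)\bigr]=0.
\]

\medskip
\noindent\textbf{Step 2: Convergence of the positions.} Suppose that $\zeta<\infty$ and that $|x_t|$ does not tend to infinity. We show that $x_t$ converges. By Lemma~\ref{lem:virial}, we may assume that $|x_t|$ has a limit $r_*\in(0,\infty)$.

Let $\mathcal L$ be the compact set of limit points of $x_t$. Choose a partition $\mathcal P$ with as few blocks as possible such that $\mathcal L\cap E^{\mathcal P}\ne\varnothing$. At each point of this intersection, different blocks occupy different positions. Set $y:=x-\Pi x$, so that $\liminf_{t\uparrow\zeta}|y_t|=0$. By compactness, there is $\delta>0$ such that different blocks are at distance at least $\delta$ at all times close to $\zeta$ for which $|y_t|\le\delta$.

Suppose that $|y_t|\ge\delta$ at times arbitrarily close to $\zeta$. There are then times $s_k<t_k'<t_k$ tending to $\zeta$ such that
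\[
|y|\le\delta\text{ on }[s_k,t_k],\qquad|y_{s_k}|=|y_{t_k}|=\delta,\qquad|y_{t_k'}|\to0.
\]
By \eqref{eq:bary}, on $[s_k,t_k]$ the path $\Pi x$ is within $o(1)$ of a segment traversed monotonically. Convexity of the norm gives
\[
|\Pi x_{t_k'}|\le\max\bigl(|\Pi x_{s_k}|,|\Pi x_{t_k}|\bigr)+o(1).
\]
Since $|\Pi x|^2=|x|^2-|y|^2$, the left side tends to $r_*$ and the right side to $\sqrt{r_*^2-\delta^2}$. This is a contradiction.

Thus $|y_t|<\delta$ eventually. By \eqref{eq:bary}, $\Pi x_t$ converges. Hence $|y_t|^2=|x_t|^2-|\Pi x_t|^2$ converges, necessarily to zero, and $x_t$ converges.

\medskip
\noindent\textbf{Step 3: Partial collisions.} Suppose that $\zeta<\infty$ and $x_t\to x^*$. If $x^*\in\mathcal O$, the force is bounded and $v_t$ converges, contrary to the definition of $\zeta$. Otherwise, let $I$ be a maximal set of at least two bodies with the same position in $x^*$. Then $I$ is isolated and $x_t^I\to0$. By Step~1 and Lemma~\ref{lem:girsanov}, this event has probability zero.
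\end{proof}

\begin{remark}\label{rk:sharp}
Let $N=2$, $g_{12}>0$, $\gamma>0$ and $\alpha\ge2$, and start at rest with $|x_0|$ small. Apply the exponential martingale inequality to \eqref{eq:H} and Doob's inequality to \eqref{eq:D}. With probability at least $1/2$, up to time $1$ and while $|x|\le1$, we have $H_t\le H_0+C$ and $e^{\gamma t}D_t\le C+H_0t$, with $C$ independent of $x_0$. As $x_0\to0$, we have $H_0\to-\infty$. Since $(|x|^2)'=2D$, the quantity $|x|^2$ then stays below $1$ and would become negative before time $1$. Thus a collision occurs with positive probability.
\end{remark}

\section{Non-collision singularities: Proof of Theorem~\ref{thm2}}

Throughout this section, Assumption~\ref{grav} holds and $N\ge3$.

\subsection{Outline of the proof and preliminary lemmas}

An escape requires binding energies which tend to infinity. A pair gains such energy only through the tidal force of a nearby third body. If no four bodies come close, each small triple feels only bounded forces from outside. Proposition~\ref{prop} below bounds the probability that such a triple becomes very small. As in Sundman's theorem \cite{Sundman}, the obstruction is angular momentum. Internal forces do not change it, and the noise makes it unlikely to be small. We then sum over all encounters.

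\begin{notation}
For a pair $p$, we write $r_p:=\rho_p$ and $h_p:=H_p$, and we call $h_p^-:=\max(-h_p,0)$ its binding energy. We set
\[
\varrho:=\min_{|I|=3}\rho_I,\qquad b:=\sum_ph_p^-,\qquad J:=\sum_im_i\,x_i\times v_i.
\]
A pair is \emph{close} if $r_p\le c_0\varrho$. The constant $c_0$ depends only on the masses. It is chosen so that close pairs are disjoint, and every body outside a close pair is at distance at least $c\varrho$ from both its members.
\end{notation}

\begin{lemma}\label{lem:energy}
Let $\Pi$ correspond to the partition into close pairs and single bodies.
\begin{itemize}
\item[(i)] We have $H+b=\frac12|\Pi v|^2+\sum_{p\text{ close}}h_p^++O(1/\varrho)$.
\item[(ii)] We have $|D|+|J|\le C|x|\bigl((H+b)^++1/\varrho\bigr)^{1/2}$.
\item[(iii)] If $h_p\le-\beta<0$, then $r_p\le C/\beta$. If in addition $p$ is close, then
\[
|f^p|\le Cr_p\varrho^{-3},\qquad|\langle v^p,f^p\rangle|\le C\beta^{-1/2}\varrho^{-3}.
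\]
\end{itemize}
\end{lemma}

\begin{proof}
We have the orthogonal decomposition $v=\Pi v+\sum_{p\text{ close}}v^p$. A pair which is not close satisfies $h_p^-\le|V_p|\le C/\varrho$. This gives (i).

The quantities $D$ and $J$ split in the same way. Since $|v^p|^2\le2h_p^++C/r_p$, we have
\begin{equation}\label{eq:spin}
r_p|v^p|\le C\Bigl(r_p\sqrt{h_p^+}+\sqrt{r_p}\Bigr).
\end{equation}
For a close pair, $\sqrt{r_p}\le C\sqrt\varrho\le C|x|/\sqrt\varrho$. Thus (ii) follows from (i).

For (iii), we have $\beta\le|V_p|\le C/r_p$. Up to a constant, $f^p$ is the difference of the values of the external gravitational field at the two bodies. That field has gradient $O(\varrho^{-3})$ between them. The last bound follows from \eqref{eq:spin}.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $Y$ be a continuous local martingale in $\R^3$ and let $\Lambda$ be a continuous increasing adapted process with $\Lambda_0=0$. Suppose that $d\langle Y\rangle=\Sigma\,d\Lambda$, where $0\le\Sigma\le\mathrm{Id}$ and $\operatorname{tr}\Sigma=2$. For all $\Lambda_*,\eta>0$, we have
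\[
\PP\bigl(\exists t:\ |Y_t|\le\eta,\ |\Lambda_t-\Lambda_*|\le\eta^2\bigr)\le5\eta^2/\Lambda_*.
\]
\end{lemma}

The proof is given in Appendix~\ref{app}. We also use the conditional Borel--Cantelli lemma in the following form \cite[Chapter~VII]{Neveu}.

\begin{lemma}\label{lem:BC}
Let $(\mathcal G_k)$ be a filtration and let $X_k\ge0$ be $\mathcal G_{k+1}$-measurable. Almost surely, $\sum_k\E[X_k\mid\mathcal G_k]<\infty$ implies $\sum_kX_k<\infty$. The converse holds if the $X_k$ are uniformly bounded.
\end{lemma}

\subsection{One encounter of three bodies}

Here $N=3$, so that $\varrho=\rho=|x|$. We add to \eqref{L} a progressively measurable force bounded by a constant $F$. The initial state is $\mathcal F_0$-measurable and satisfies $\rho_0=1$. All probabilities are conditional on $\mathcal F_0$. We set
\[
\tau:=\inf\{t:\rho_t=2\},\qquad\ell:=\inf_{t<\tau}\rho_t.
\]
By Theorem~\ref{thm1} and Lemma~\ref{lem:girsanov}, no singularity occurs up to time $\tau$.

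\begin{proposition}\label{prop}
There are constants $u_0\ge3$ and $c,C>0$, depending only on $F$ and the parameters of \eqref{L}, with the following property. If $u:=\max\{u_0,\sqrt{2(H_0+b_0)^+}\}$, then
\begin{itemize}
\item[(i)] $\PP(\tau\ge c/u)\ge1/2$;
\item[(ii)] $\PP(\ell\le s)\le Cu^3s^2$ for every $s\ge u^{-2}$;
\item[(iii)] $\PP\bigl(\int_0^\tau\rho_t^{-3}\,dt>Cu^{-1}\ell^{-2}\bigr)\le C/u$.
\end{itemize}
\end{proposition}

\begin{proof}
We first choose a large constant $K$ and then a large $u_0$, with $u_0\ge K$. The constants below do not depend on $u_0$. In Steps~1 and~2, they do not depend on $K$ either.

\medskip
\noindent\textbf{Step 1: Pathwise estimates.} Let $\Omega_0$ be the event that, for all $t\le\tau\wedge(K/u)$,
\[
\eps|W_t|\le1,\qquad\Bigl|\eps\int_0^t\langle v^I,dW^I\rangle\Bigr|\le\tfrac12\eps^2A_t^I+\log u,
\]
where $I$ ranges over the triple and its three pairs. Doob's inequality and the exponential martingale inequality give $\PP(\Omega_0^c)\le CK/u\le1/2$. Until Step~4, we work on $\Omega_0$ and in this time interval. By \eqref{eq:H}, with the additional force included, we have
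\begin{equation}\label{eq:Hbound}
|H_t-H_0|\le C(A_t+\log u).
\end{equation}
The process $\widetilde D:=\langle x,v-\eps W\rangle$ is absolutely continuous, and $|\widetilde D-D|\le\rho$. Its derivative satisfies
\begin{equation}\label{eq:Dtilde}
\widetilde D'=2H-V+O(1+|v|)\ge H+\tfrac14|v|^2-C.
\end{equation}

Let $\beta\ge1$. Suppose that a pair $p$ is close and that $h_p\le-\beta/2$ on $[s,t]$. Equation \eqref{eq:H} for this pair and Lemma~\ref{lem:energy}(iii) give
\begin{equation}\label{eq:pair1}
|h_p(t)-h_p(s)|\le C\Bigl(\beta^{-1/2}\int_s^t\rho^{-3}+A_t^p+\log u\Bigr).
\end{equation}
Suppose in addition that $s=0$ and $h_p\ge-2\beta$ on $[0,t]$. The analogue $\widetilde D_p$ of $\widetilde D$ is bounded by \eqref{eq:spin}, and
\[
\widetilde D_p'\ge h_p+\tfrac14|v^p|^2-C-C\beta^{-2}\rho^{-3}.
\]
Hence $A_t^p\le C(1+\beta t+\beta^{-2}\int_0^t\rho^{-3})$, and
\begin{equation}\label{eq:pair2}
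|h_p(t)-h_p(0)|\le C\Bigl(\beta^{-1/2}\int_0^t\rho^{-3}+\beta t+\log u\Bigr).
\end{equation}

Finally, suppose that $h_p(0)\le-u$. We set $y:=x-x^p$, $U:=v-v^p$, and $Q_t:=\int_0^t\rho^{-2}$. As long as $p$ stays close, the force acting on $y$ is at most $C\rho^{-2}+F$. Lemma~\ref{lem:energy}(i) and variation of constants give
\begin{equation}\label{eq:outer}
|U_0|^2=2(H_0+b_0)+O(1),\qquad|U_t-U_0|\le C(Q_t+1+ut).
\end{equation}

\medskip
\noindent\textbf{Step 2: The bodies pass only once.} Let $\sigma$ be the first time at which
\[
\rho=2,\quad\text{or}\quad\rho=Ku^{-2},\quad\text{or}\quad t=K/u,\quad\text{or}\quad Q_t=u/\sqrt K.
\]
Then $\int_0^\sigma\rho^{-3}\le u^3K^{-3/2}$. We claim that
\begin{equation}\label{eq:speed}
|D|+|J|\le C\rho u\qquad\text{on }[0,\sigma],
\end{equation}
and that, if $u>u_0$,
\begin{equation}\label{eq:once}
\{t\le\sigma:\rho_t\le s\}\text{ lies in an interval of length }Cs/u,\qquad0<s\le2.
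\end{equation}
By Lemma~\ref{lem:energy}(ii), it suffices for \eqref{eq:speed} to prove $H+b\le Cu^2$. We distinguish two cases.

\smallskip
\emph{Case 1: some pair satisfies $\beta:=-h_p(0)\ge u^2/8$.} While $h_p\in[-2\beta,-\beta/2]$, we have $r_p\le Cu^{-2}\le C\rho/K$, so $p$ is close. The right side of \eqref{eq:pair2} is at most
\[
C\bigl(u^2K^{-3/2}+\beta K/u+\log u\bigr)<\beta/2.
\]
Hence $h_p$ stays in this interval up to $\sigma$. By \eqref{eq:outer}, we have $|U_t-U_0|\le u/4$. Lemma~\ref{lem:energy}(i) then gives $H+b\le Cu^2$. If $u>u_0$, then $|U_0|\ge3u/4$, and the component of $y$ along $U_0$ increases at speed at least $u/2$. Since $|y|\le\rho$, this proves \eqref{eq:once}.

\smallskip
\emph{Case 2: every pair satisfies $h_p(0)>-u^2/8$.} At most one pair is close, so $b_0\le u^2/8+C$. Thus $-u^2/4\le H_0\le u^2/2$, and $H_0\ge u^2/3$ if $u>u_0$. Consider the initial part of $[0,\sigma]$ on which $|H-H_0|\le u^2/12$ and every $h_p\ge-u^2$. There, $H+b\le4u^2$, so \eqref{eq:speed} holds and $|\widetilde D|\le C\rho u$. Integrating \eqref{eq:Dtilde} and using \eqref{eq:Hbound}, we obtain
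\begin{equation}\label{eq:soft}
A_t\le CKu,\qquad|H_t-H_0|\le CKu<u^2/12.
\end{equation}
If some $h_p$ reached $-u^2$, it would first cross from $-u^2/2$ to $-u^2$. The pair is close during this crossing, so \eqref{eq:pair1} would give
\[
u^2/2\le C\bigl(u^2K^{-3/2}+Ku\bigr),
\]
which is false. The estimates therefore hold on all of $[0,\sigma]$. If $u>u_0$, then $\widetilde D'\ge u^2/5$ by \eqref{eq:Dtilde}. Since $\rho\le s$ implies $|\widetilde D|\le Csu$, this proves \eqref{eq:once}.

\smallskip
By \eqref{eq:speed}, we have $|\rho'|\le Cu$. Thus $\rho$ stays in $[1/2,3/2]$ for a time $c/u$, during which $Q_t\le4t$. Hence $\tau\ge\sigma\ge c/u$ on $\Omega_0$, which proves (i).

If $u=u_0$, statements (ii) and (iii) hold after enlarging their constants. We now assume $u>u_0$. Summing \eqref{eq:once} over dyadic values of $s$ gives
\begin{equation}\label{eq:integrals}
\sigma\le\frac Cu,\qquad\int_0^t\rho^{-j}\le\frac Cu\Bigl(\min_{[0,t]}\rho\Bigr)^{1-j}\qquad(t\le\sigma,\ j=2,3).
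\end{equation}
In particular, $Q_\sigma\le Cu/K$. For large $K$, the time $\sigma$ is therefore either $\tau$ or the hitting time of $Ku^{-2}$. We fix such a $K$.

\medskip
\noindent\textbf{Step 3: The clock of the angular momentum.} Let $T_s$ be the hitting time of $s$ by $\rho$. We show that, for $Ku^{-2}\le s\le u^{-1/2}$,
\begin{equation}\label{eq:clock}
\int_0^{T_s}\rho_t^2\,dt=\frac1{3u}+O(u^{-2})\qquad\text{on }\Omega_0\cap\{T_s\le\sigma\}.
\end{equation}
Let $T$ be the hitting time of $u^{-1/2}$. We first find a quadratic polynomial $P$, with leading coefficient $a=u^2+O(u)$, such that
\begin{equation}\label{eq:quadratic}
P\ge-C/u\ \text{ on }\R,\qquad\rho_t^2=P(t)+O(1/u)\ \text{ on }[0,T].
\end{equation}

Suppose first that $\beta:=-h_p(0)\ge u$ for some pair. By \eqref{eq:integrals}, we have $\int_0^T\rho^{-3}\le C$ and $Q_T\le C$. While $h_p\in[-2\beta,-\beta/2]$, we have $r_p\le C/u$, so $p$ is close up to time $T$. The right side of \eqref{eq:pair2} is at most $C(\beta/u+\log u)<\beta/2$. Thus $r_p\le C/u$ on all of $[0,T]$. By \eqref{eq:outer}, $y_t=y_0+tU_0+O(1/u)$. Since $\rho^2=|y|^2+r_p^2$, we can take $P(t):=|y_0+tU_0|^2$.

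Suppose next that every $h_p(0)>-u$. We are then in Case~2, and $2H_0=u^2+O(u)$. By \eqref{eq:soft} and the Cauchy--Schwarz inequality, $\int_0^T|v|\le C$. Integrating the identity in \eqref{eq:Dtilde} twice gives
\begin{equation}\label{eq:twice}
\rho_t^2=P(t)+2\int_0^t(t-r)|V(x_r)|\,dr+O(1/u),\qquad P(t):=1+2D_0t+2H_0t^2.
\end{equation}
We claim that $D_0^2\le2H_0+Cu$. If every $r_p(0)\ge1/u$, this follows from $D_0^2\le|v_0|^2=2H_0+2|V(x_0)|$. Otherwise there is a close pair with $r_p(0)<1/u$. Lemma~\ref{lem:energy}(i) and \eqref{eq:spin} then give $|\Pi v_0|\le u+C$ and $r_p(0)|v_0^p|\le C$. Hence $|D_0|\le u+C$, which proves the claim. It follows that
\[
\min P=1-\frac{D_0^2}{2H_0}\ge-\frac Cu.
\]
Since $\rho_T^2=1/u$, the integral in \eqref{eq:twice} is $O(1/u)$ at $t=T$. It is nonnegative and nondecreasing in $t$, so \eqref{eq:quadratic} follows.

In both cases, write $P(t)=a(t-t_*)^2+P_*$. Evaluating \eqref{eq:quadratic} at $T$ gives $P_*=O(1/u)$ and $|T-t_*|\le Cu^{-3/2}$. Evaluating it at $0$ gives $at_*^2=1+O(1/u)$. As $T>0$, we get $t_*=u^{-1}+O(u^{-2})$. Therefore
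\[
\int_0^T\rho_t^2\,dt=\frac{at_*^3}3+O(u^{-2})=\frac1{3u}+O(u^{-2}).
\]
By \eqref{eq:once}, we have $T_s-T\le Cu^{-3/2}$. Since $|\rho'|\le Cu$, we also have $\rho\le Cu^{-1/2}$ on $[T,T_s]$. This interval contributes $O(u^{-5/2})$, which proves \eqref{eq:clock}.

\medskip
\noindent\textbf{Step 4: The distance of closest approach.} For $e\in\R^3$, we write $e\times x:=(e\times x_i)_i\in E$, so that $e\cdot J=\langle e\times x,v\rangle$. Internal forces exert no torque. Hence, for $t\le\sigma$,
\[
e^{\gamma t}J_t=Y_t+O(1/u),\qquad e\cdot Y_t:=e\cdot J_0+\eps\int_0^te^{\gamma r}\langle e\times x_r,dW_r\rangle.
\]
The error term is the integrated torque of the additional force. For a unit vector $e$, we have $|e\times x|\le\rho$. The sum of $|e\times x|^2$ over an orthonormal basis is $2\rho^2$. Thus $Y$, stopped at $\sigma$, satisfies the assumptions of Lemma~\ref{lem:ball} with
\[
\Lambda_t:=\eps^2\int_0^{t\wedge\sigma}e^{2\gamma r}\rho_r^2\,dr.
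\]

Let $Ku^{-2}\le s\le u^{-1/2}$. On $\Omega_0\cap\{\ell\le s\}$, Step~2 gives $T_s\le\sigma$. By \eqref{eq:speed} and \eqref{eq:clock}, we then have
\[
|Y_{T_s}|\le C(su+1/u),\qquad\Bigl|\Lambda_{T_s}-\frac{\eps^2}{3u}\Bigr|\le Cu^{-2}.
\]
Since $su\ge1/u$, Lemma~\ref{lem:ball} applies with $\eta=Csu$ and $\Lambda_*=\eps^2/(3u)$. It gives
\[
\PP(\ell\le s)\le Cu^3s^2+\PP(\Omega_0^c)\le Cu^3s^2.
\]
For $u^{-2}\le s\le Ku^{-2}$, statement (ii) follows by monotonicity. For $s\ge u^{-1/2}$, it is trivial. Finally, the event $\Omega_0\cap\{\ell>Ku^{-2}\}$ has probability at least $1-C/u$. On this event $\sigma=\tau$, and \eqref{eq:integrals} proves (iii).
\end{proof}

\subsection{Proof of non-explosion}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We show that, for $N\ge3$,
\begin{equation}\label{eq:goal}
\PP_z\Bigl(\zeta<\infty,\ \inf_{t<\zeta}\min_{|I|=4}\rho_I(t)>0\Bigr)=0,
\end{equation}
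where a minimum over the empty set is $+\infty$. The sizes $\rho_I$ are positive and continuous on $[0,\zeta)$, so \eqref{eq:goal} gives (B). It also gives (A) for $N=3$. For $N=4$, it gives (A) because $|x_t|\to\infty$ on $\{\zeta<\infty\}$ by Theorem~\ref{thm1}. For $N=2$, the force is bounded along an escape, so \eqref{eq:bary} rules it out.

Choose $R_0$ with the following property: if every set of four bodies has size at least $R_0$, then every triple of size at most $2$ is at distance at least $1$ from the other bodies. A dilation of space changes only $G$ and $\eps$. By a countable union, it thus suffices to consider
\[
\Gamma:=\Bigl\{\zeta<\infty,\ \min_{|I|=4}\rho_I(t)>R_0\text{ for all }t<\zeta\Bigr\},
\]
and we may assume that all triples initially have size greater than $1$. Let $\widehat\zeta$ be the minimum of $\zeta$ and the first time at which a set of four bodies has size at most $R_0$.

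\medskip
\noindent\textbf{Step 1: Summation over encounters.} Fix a triple $I$. Its first \emph{encounter} starts when $\rho_I$ reaches $1$ and ends when $\rho_I$ next reaches $2$. Later encounters are defined in the same way. We denote by $S_k$ the starting time of the $k$th encounter, with $S_k=\infty$ if it does not start before $\widehat\zeta$.

During an encounter, $f^I$ is bounded by a deterministic constant until $\widehat\zeta$. If $\widehat\zeta$ occurs during an encounter, we continue the equation for $Z^I$ with zero external force. Proposition~\ref{prop} then applies conditionally on $\mathcal F_{S_k}$, and defines $u_k,\tau_k,\ell_k$. The variables describing the $k$th encounter are $\mathcal F_{S_{k+1}}$-measurable. All sums below are over $k$ with $S_k<\infty$.

On $\Gamma$, the encounters of $I$ are disjoint and all but the last end before $\zeta$. Hence
\[
\sum_k\frac c{u_k}\mathbf1_{\{\tau_k\ge c/u_k\}}<\infty.
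\]
Proposition~\ref{prop}(i) and the converse in Lemma~\ref{lem:BC} give $\sum_k1/u_k<\infty$ almost surely on $\Gamma$.

Next, apply Lemma~\ref{lem:BC} to the events in Proposition~\ref{prop}(iii), and to those in (ii) with $s=Mu_k^{-2}$ for each integer $M$. If there are infinitely many encounters, we obtain
\begin{equation}\label{eq:miss}
\ell_ku_k^2\longrightarrow\infty,\qquad\int_{S_k}^{S_k+\tau_k}\rho_I^{-3}\le\frac C{u_k\ell_k^2}\quad\text{for all large }k.
\end{equation}
Proposition~\ref{prop}(ii) also gives
\[
\E\bigl[\ell_k^{-2}\wedge u_k^4\,\big|\,\mathcal F_{S_k}\bigr]\le1+\int_{u_k^{-2}}^12s^{-3}\,Cu_k^3s^2\,ds\le Cu_k^3\log u_k.
\]
By Lemma~\ref{lem:BC}, the series $\sum_k(\ell_k^{-2}\wedge u_k^4)/(u_k^4\log u_k)$ converges. During each single encounter, $\rho_I$ is bounded away from zero up to time $\zeta$, since the continued three-body solution is nonsingular. Together with \eqref{eq:miss}, this yields
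\begin{equation}\label{eq:sum}
\sum_k\frac1{u_k^3\log u_k}\int_{S_k}^{(S_k+\tau_k)\wedge\zeta}\rho_I^{-3}<\infty\qquad\text{a.s. on }\Gamma.
\end{equation}

\medskip
\noindent\textbf{Step 2: The energy level.} From now on, we argue pathwise on $\Gamma$, and constants may depend on the path. We set
\[
B_t:=\sup_{s\le t}\max_ph_p^-(s),\qquad L_t:=3+B_t+\sup_{s\le t}\frac1{\varrho_s}.
\]
By Theorem~\ref{thm1}, $|x_t|\to\infty$. Hence $A_\zeta=\infty$, and Lemma~\ref{lem:virial} gives $H=O(A)$ and $A=o(D^2/|x|^2)$. By Lemma~\ref{lem:energy}(ii), we have $D^2/|x|^2\le C(H^++L)$. Therefore
\begin{equation}\label{eq:AL}
A_t=o(L_t),\qquad H_t=o(L_t),\qquad L_t\longrightarrow\infty.
\end{equation}

At time $S_k$, the triple $I$ is at distance at least $1$ from its complement $I^c$. Thus $H\ge H_I+H_{I^c}-C$, where $H_{I^c}:=0$ if $|I^c|\le1$. Lemma~\ref{lem:energy}(i), applied to $I^c$, gives $H_{I^c}\ge-CL$. This bound is immediate if $|I^c|\le2$. Hence
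\begin{equation}\label{eq:uL}
u_k^2\le CL_{S_k}.
\end{equation}
Outside its encounters, each triple has size at least $1$. There are finitely many triples, so \eqref{eq:miss} and \eqref{eq:uL} imply
\begin{equation}\label{eq:BL}
1/\varrho_t=o(L_t),\qquad B_t\sim L_t.
\end{equation}
Since $\varrho^{-3}\le\sum_{|I|=3}\rho_I^{-3}$, the bounds \eqref{eq:sum} and \eqref{eq:uL} also give
\begin{equation}\label{eq:finite}
\int_0^\zeta\frac{\varrho_t^{-3}}{L_t^{3/2}\log L_t}\,dt<\infty.
\end{equation}

\medskip
\noindent\textbf{Step 3: The cost of doubling a binding energy.} Let $t_j$ be the first time at which $B=2^j$. By \eqref{eq:AL} and \eqref{eq:BL}, we have $t_j<\zeta$ for all large $j$. On $[t_{j-1},t_j]$, we have $L\le C2^j$, $A=o(2^j)$ and $1/\varrho=o(2^j)$.

On some subinterval, a pair energy $h_p$ goes from $-2^{j-1}$ to $-2^j$ and stays between these values. There $r_p\le C2^{-j}$, so $p$ is close for large $j$. In the equation for $h_p$, the contributions of friction and noise are $O(1+A_{t_j})=o(2^j)$. Lemma~\ref{lem:energy}(iii) therefore gives
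\[
2^{j-1}\le C2^{-j/2}\int_{t_{j-1}}^{t_j}\varrho_t^{-3}\,dt+o(2^j).
\]
Consequently, for all large $j$,
\[
\int_{t_{j-1}}^{t_j}\frac{\varrho_t^{-3}}{L_t^{3/2}\log L_t}\,dt\ge\frac cj.
\]
The harmonic series diverges, which contradicts \eqref{eq:finite}. Thus $\PP_z(\Gamma)=0$, and \eqref{eq:goal} follows.
\end{proof}

\section{Conclusion}

White noise of any intensity in the velocities removes collisions from the $N$-body problem, for every $N$ and every collision-free initial condition. For Newtonian gravity in $\R^3$, it also removes every escape driven by encounters of at most three bodies. This gives global well-posedness for $N\le4$ and excludes singularities of Xia's form.

Global existence for $N\ge5$ remains open. The case left to treat consists of escapes with infinitely many near-collisions of four bodies. In such an encounter, the fourth body can carry the angular momentum created by the noise, so Proposition~\ref{prop} no longer keeps the other three apart.

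\appendix

\section{Proof of Lemma~\ref{lem:ball}}\label{app}

We set
\[
\theta_t:=\Lambda_*+2\eta^2-\Lambda_t,\qquad\Phi_t:=\frac1{\theta_t}\exp\Bigl(-\frac{|Y_t|^2}{2\theta_t}\Bigr),
\]
and stop when $\theta$ reaches $\eta^2/2$. By It\^o's formula, the drift of $\Phi$ is
\[
\Phi\Bigl(\frac{Y\cdot\Sigma Y-|Y|^2}{2\theta^2}+\frac{2-\operatorname{tr}\Sigma}{2\theta}\Bigr)d\Lambda\le0.
\]
Thus $\Phi$ is a nonnegative supermartingale, and $\Phi_0\le1/\Lambda_*$. Suppose that $|Y_t|\le\eta$ and $|\Lambda_t-\Lambda_*|\le\eta^2$. Then $\theta_t\in[\eta^2,3\eta^2]$, so the process has not been stopped and
\[
\Phi_t\ge\frac{e^{-1/2}}{3\eta^2}\ge\frac1{5\eta^2}.
\]
The maximal inequality for nonnegative supermartingales gives the result.\qed

\end{document}
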